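# Enclosed area in the Minkowski inequality and 2-convex enlargements of domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in $\mathbb R^{n+1}$, $n\ge2$, the sharp Minkowski inequality survives the addition of any varifold enclosed by the domain, with its mass counted as area and its first variation as mean curvature. Consequently, the sharp lower bound for $\int|H|$ in terms of the full boundary area holds in every dimension whenever the outer boundary is outward minimizing, whatever the cavities. The main tool is an enlargement theorem: at an arbitrarily small cost in $\int H^+$, every smooth domain can be enclosed in one whose boundary has positive mean and scalar curvature. The inequality for arbitrary domains with $n\ge3$ is not settled here.

*Keywords:* Minkowski inequality, total mean curvature, varifolds, obstacle problems, optimal transport.

## 1. Introduction

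The Minkowski inequality states that a smooth convex body $\Omega\subset\mathbb R^{n+1}$ satisfies
$$\int_{\partial\Omega}|H|\ \ge\ n|\mathbb S^n|^{\frac1n}|\partial\Omega|^{\frac{n-1}{n}},\tag{1.1}$$
with equality for balls. Guan and Li [GL09] extended it to star-shaped mean-convex domains. Huisken obtained it for outward minimizing domains through the weak inverse mean curvature flow [HI01]; see [FS14] for a proof. For a general smooth domain, Agostiniani, Fogagnolo and Mazzieri [AFM22] proved (1.1) with $|\partial\Omega|$ replaced by the area $|\partial\Omega^*|$ of the outward minimizing hull.

These results do not see area hidden inside the hull. The Michael–Simon inequality counts all the area, but its optimal constant is that of a flat disc [Bre21] and is smaller than the one in (1.1). Under stronger convexity assumptions, Chang and Wang [CW13] obtained nonsharp bounds by the area, and Qiu [Qiu15] sharp bounds by the volume.

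In $\mathbb R^3$, inequality (1.1) was recently proved for all smooth domains [FM26, LL26]. The proof in [FM26] combines Topping's comparison with the convex hull [Top26] and a bound on the circumradius. As explained there, both steps are specific to $n=2$, and the case $n\ge3$ is left open.

We prove that, in every dimension, anything enclosed by the domain can be counted with the sharp constant. Below, $\mathbf M(V)$ and $\|\delta V\|$ denote the mass and the total first variation of a varifold.

**Theorem 1.1 (Minkowski inequality with enclosed area).** *Let $n\ge2$, let $\Omega\subset\mathbb R^{n+1}$ be a smooth domain, and let $V$ be an $n$-varifold supported in $\overline\Omega$. Then*
$$\int_{\partial\Omega}H^++\|\delta V\|\ \ge\ n|\mathbb S^n|^{\frac1n}\big(|\partial\Omega^*|+\mathbf M(V)\big)^{\frac{n-1}{n}}.\tag{1.2}$$

No rectifiability or density bound is required of $V$. Equality holds for a ball and $V=0$. The case $V=0$ contains the inequality of [AFM22], and our proof uses neither that result nor the inverse mean curvature flow.

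The proof requires a replacement for the convex hull. In higher dimensions the convex hull of a thin frame can have much more total mean curvature than the frame itself. The right class turns out to be that of *2-convex* domains, whose boundary has nonnegative mean and scalar curvature.

**Theorem 1.2 (2-convex enlargement).** *Let $n\ge2$, let $\Omega\subset\mathbb R^{n+1}$ be a smooth domain, and let $\varepsilon>0$. Then there is a strictly 2-convex smooth domain $\Omega'\supset\overline\Omega$ such that*
$$\int_{\partial\Omega'}H\ \le\ \int_{\partial\Omega}H^++\varepsilon.$$

For $n=2$ the components of $\Omega'$ are convex, and one recovers the comparison with the convex hull in [Top26].

To prove Theorem 1.2, we regard total mean curvature as the scalar curvature mass of a steep graph. This divergence structure is due to Reilly [Rei73], and Trudinger [Tru94] proposed using it for inequalities like (1.1). Graphs which are nowhere 2-convex cost nothing, so they can be used to enlarge the domain for free. When no such enlargement is possible, the domain has a 2-convex exhaustion. This step follows Oka's argument for pseudoconvex domains, in the spirit of Harvey and Lawson [HL13]. An obstacle problem then compares the two masses. As for plurisubharmonic envelopes [BD12], the positive mass of its solution lies on the contact set.

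On the enlarged domain we use optimal transport, following Castillon [Cas10] and Brendle and Eichmair [BE23]; see [San26, Tsi26] for varifolds. We transport the boundary and the varifold together onto the unit sphere, and estimate along each transport ray. The mass on a ray accounts for only $n-1$ curvature directions. The last direction is supplied by the point where the ray leaves the domain, and this is where 2-convexity is needed.

Let $\widehat\Omega$ denote $\Omega$ with its cavities filled, that is, the complement of the closure of the unbounded component of $\mathbb R^{n+1}\setminus\overline\Omega$.

**Theorem 1.3 (Domains with cavities).** *Let $n\ge2$ and let $\Omega\subset\mathbb R^{n+1}$ be a smooth domain. If $\widehat\Omega$ is outward minimizing, then (1.1) holds for $\Omega$.*

The inner boundary components are arbitrary, and (1.1) is not known for them individually.

These results fall short of (1.1) for all domains with $n\ge 3$, and they do not settle the mean-convex case. What remains is area in pockets which open to the outside; see Remark 5.2.

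### 1.1. Structure of the paper

Section 2 collects notation and basic identities. Section 3 proves Theorem 1.2. Section 4 proves (1.2) for 2-convex domains, with the full boundary area. Section 5 deduces Theorems 1.1 and 1.3 and a Bonnesen-type inequality.

## 2. Preliminaries and notation

A *smooth domain* is a nonempty bounded open set with smooth boundary, possibly disconnected. We write $\nu$ for the outer normal, $h=D\nu$ for the second fundamental form, and $H=\operatorname{tr}h$. We set
$$|\partial\Omega^*|=\inf\{|\partial E| : E\supset\overline\Omega\text{ is a smooth domain}\}.$$
This is the area of the strictly outward minimizing hull [FM22]. It equals $|\partial\Omega|$ when $\Omega$ is outward minimizing.

### 2.1. Two convex cones

For a square matrix $A$, let $2\sigma_2(A)=(\operatorname{tr}A)^2-\operatorname{tr}(A^2)$. For symmetric matrices of any size, define
$$\Gamma=\{A:\operatorname{tr}A\ge|A|\}=\{A:\operatorname{tr}A\ge0,\ \sigma_2(A)\ge0\}.$$
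This is a closed convex cone containing the nonnegative matrices. Hence $A\in\Gamma$ and $B\ge A$ imply $B\in\Gamma$. Moreover,
$$|A(e,e)|\le\operatorname{tr}A\qquad\text{for }A\in\Gamma,\ |e|=1.\tag{2.1}$$
A smooth domain is *2-convex* if $h\in\Gamma$ everywhere on its boundary, and *strictly* so if $H>|h|$.

Let $\mathcal C$ be the set of symmetric forms on $\mathbb R^{n+1}$ whose restriction to every hyperplane lies in $\Gamma$. It is also a closed convex cone containing the nonnegative forms. Summing $\operatorname{tr}$ and $\sigma_2$ over the coordinate hyperplanes of an eigenbasis shows that $\mathcal C\subset\Gamma$.

### 2.2. Graphs

For a function $w$ on an open subset of $\mathbb R^{n+1}$, put
$$W=\sqrt{1+|\nabla w|^2},\qquad X_w=\frac{\nabla w}{W},\qquad K[w]=2\sigma_2(DX_w).$$
Let $e$ be the direction of $\nabla w$, and let $Q=I-(1-W^{-1})e\otimes e$. Then $DX_w$ is conjugate to the symmetric matrix
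$$A_w=W^{-1}Q\,D^2w\,Q.$$
We define $K^+[w]=K[w]$ where $A_w\in\Gamma$, and $K^+[w]=0$ elsewhere.

The trace and $\sigma_2$ of $Q\,D^2w\,Q$ are convex combinations of those of $D^2w$ and $D^2w|_{e^\perp}$. Therefore
$$D^2w\in\mathcal C\quad\Longrightarrow\quad\operatorname{div}X_w\ge0\ \text{ and }\ K[w]\ge0.\tag{2.2}$$

**Lemma 2.1.** *Let $D$ be a smooth domain and let $X\in W^{1,q}(D;\mathbb R^{n+1})$, with $q>n+1$. If $X=\gamma\nu$ on $\partial D$, then*
$$\int_D2\sigma_2(DX)=\int_{\partial D}\gamma^2H.$$

*Proof.* For smooth $X$ we have $2\sigma_2(DX)=\operatorname{div}(X\operatorname{div}X-D_XX)$. The boundary flux is $\gamma\operatorname{div}_{\partial D}X=\gamma^2H$. In general, extend $\nu$ smoothly and write $X=(X\cdot\nu)\nu+Y$ with $Y\in W^{1,q}_0$. Then approximate $X\cdot\nu$ by smooth functions and $Y$ by compactly supported smooth fields. ∎

### 2.3. Varifolds and convex functions

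An $n$-varifold is a finite nonnegative Radon measure $V$ on pairs $(x,P)$, where $P$ is a hyperplane. Its weight $\mu_V$ is its projection to $\mathbb R^{n+1}$. We set $\mathbf M(V)=\mu_V(\mathbb R^{n+1})$ and
$$\|\delta V\|=\sup\Big\{\int\operatorname{div}_PX\,dV: X\in C^1_c,\ |X|\le1\Big\}.$$
For a closed hypersurface these quantities are the area and $\int|H|$.

We use Alexandrov's theorem: a semiconvex function is twice differentiable almost everywhere, and at such points its gradient is differentiable relative to the set where it exists. The theorem applies to restrictions of convex functions to smooth hypersurfaces. At a point of twice differentiability, the first and second derivatives of the mollifications converge.

## 3. Enlargement of domains

This section proves Theorem 1.2. An *obstacle* is a compactly supported function $\psi\le0$ on $\mathbb R^{n+1}$ which is locally the minimum of finitely many smooth functions. Almost everywhere, its derivatives up to order two are those of one of these functions. Its *cost* is
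$$\mathcal E(\psi)=\int K^+[\psi].$$

### 3.1. A comparison lemma

**Lemma 3.1.** *Let $D$ be a smooth domain. Let $f\in C^\infty(\overline D)$ satisfy $D^2f\in\mathcal C$ and $f<0$ in $D$, with $f=0$ and $\nabla f\ne0$ on $\partial D$. Then every obstacle $\psi$ supported in $D$ satisfies*
$$\int_{\{\psi<f\}}K[f]\le\mathcal E(\psi).$$

*Proof.* Put $\chi=\min\{\psi,f\}$.

*Step 1: an obstacle problem.* We construct $w\in\bigcap_{q<\infty}W^{2,q}(D)$ such that
$$w\le\chi,\qquad w|_{\partial D}=0,\qquad \operatorname{div}X_w\ge0,\qquad \operatorname{div}X_w=0\ \text{ on }\{w<\chi\}.\tag{3.1}$$

Choose $\Lambda\ge1$ with $\Lambda f\le\chi$. Let $L$ be a Lipschitz constant for $\Lambda f$ and $\chi$, both extended by zero. Let $a$ be the gradient of a smooth function which equals $\sqrt{1+|p|^2}$ for $|p|\le L$ and whose Hessian lies between two positive constants.

Since $\chi$ is locally a minimum of smooth functions, there is $C>0$ with the following property: if $v\in C^2$ and $v-\chi$ has a local maximum at a point of $D$, then $\operatorname{div}a(\nabla v)<C$ there.

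Take a smooth nondecreasing $\beta$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Minimizing a convex functional, solve
$$\operatorname{div}a(\nabla w_\delta)=C\beta\big((w_\delta-\chi)/\delta\big)\ \text{ in }D,\qquad w_\delta=0\ \text{ on }\partial D.$$
The equation is uniformly elliptic and its right-hand side lies in $[0,C]$. By the standard $C^{1,\alpha}$ and Calderón–Zygmund estimates [GT01, Chapters 9 and 13], $w_\delta$ is bounded in every $W^{2,q}(D)$, uniformly in $\delta$. It is $C^2$ in $D$.

By (2.2), $\Lambda f$ is a subsolution. The maximum principle and the choice of $C$ give
$$\Lambda f\le w_\delta\le\min\{0,\chi+\delta\}.$$
For $z\in\mathbb R^{n+1}$, the function $w_\delta(\cdot+z)-L|z|$ is a subsolution on $D\cap(D-z)$. By the last display, it is at most $w_\delta$ on the boundary of this set. Comparison gives $|\nabla w_\delta|\le L$, so $a(\nabla w_\delta)=X_{w_\delta}$. A subsequential limit as $\delta\to0$ satisfies (3.1).

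*Step 2: comparison of the masses.* On $\{w<\chi\}$, the matrix $A_w$ is traceless, so $K[w]\le0$. Almost everywhere on $\{w=\chi\}$ we have $A_w=A_\chi$ and $\operatorname{tr}A_w\ge0$, so $K[w]\le K^+[\chi]$. Thus
$$\int_DK[w]\le\mathcal E(\psi)+\int_{\{f\le\psi\}}K[f].$$
On $\partial D$ we have $H\ge0$. We also have $|\nabla w|\ge|\nabla f|$ there, because $w\le f$ and both functions vanish on $\partial D$. Lemma 2.1 gives $\int_DK[f]\le\int_DK[w]$, and the claim follows. ∎

### 3.2. Extension by barriers

Fix $\Omega$ and $\varepsilon$, and set $m=\int_{\partial\Omega}H^++\varepsilon$. Call an open set $U$ *admissible* if the following holds. For every compact $Z\subset U$ there is a compact $Z'\subset U$ such that, for every $T>0$, some obstacle $\psi$ satisfies
$$\operatorname{spt}\psi\subset Z',\qquad\psi\le-T\ \text{ on }Z,\qquad\mathcal E(\psi)\le m.$$
It is important that $Z'$ does not depend on $T$.

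**Lemma 3.2.** *Let $d$ be the signed distance from $\partial\Omega$, negative in $\Omega$. For small $\delta>0$, the set $U_0=\{d<\delta\}$ is admissible.*

*Proof.* Given $Z$, choose $0<\delta_1<\delta_2<\delta$ with $Z\subset\{d\le\delta_1\}$, and put $Z'=\{d\le\delta_2\}$. Let $g$ be smooth, convex and nondecreasing, with $g=-T$ on $(-\infty,\delta_1]$ and $g(\delta_2)>0$. Set $\psi=\min\{g(d),0\}$.

Where $\psi<0$, we have $X_\psi=\gamma(d)\nabla d$, with $0\le\gamma<1$ and $\gamma'\ge0$. If $h_d$ and $H_d$ refer to the level sets of $d$, then in the collar
$$K[\psi]=2\gamma^2\sigma_2(h_d)+(\gamma^2)'H_d.$$
Integrating along normal segments gives $\mathcal E(\psi)\le\int_{\partial\Omega}H^++C\delta$, where $C$ depends only on $\Omega$. ∎

A *barrier* for an open set $U$ consists of a closed ball $b$ and a smooth function $\vartheta$ near $b$ such that:

1. at every point of $b$, we have $\nabla\vartheta\ne0$ and $D^2\vartheta|_{\nabla\vartheta^\perp}\notin\Gamma$;
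2. $\{\vartheta\le0\}\cap\partial b\subset U$.

We then write $U^\vartheta=U\cup(\{\vartheta<0\}\cap\operatorname{int}b)$.

**Lemma 3.3.** *If $U$ is admissible, so is $U^\vartheta$. If $U$ is contained in an open ball $B$, so is $U^\vartheta$.*

*Proof.* Let $Z\subset U^\vartheta$ be compact. For some $\alpha>0$, the compact set $Z\setminus(\{\vartheta<-2\alpha\}\cap\operatorname{int}b)$ lies in $U$. Let $Z_1$ be its union with $\{\vartheta\le0\}\cap\partial b$, and let $Z_1'\subset U$ be given by admissibility.

Fix $T$ and put $\psi_1=\Lambda(\vartheta+\alpha)$. As $\Lambda\to\infty$, the matrix $A_{\psi_1}$ converges uniformly on $b$ to
$$|\nabla\vartheta|^{-1}D^2\vartheta|_{\nabla\vartheta^\perp}\oplus0,$$
which is not in $\Gamma$. Hence we may choose $\Lambda\ge T/\alpha$ so that $K^+[\psi_1]=0$ on $b$.

Take an obstacle $\psi$ supported in $Z_1'$, of cost at most $m$, with $\psi<-T-\max_b|\psi_1|$ on $Z_1$. Then $\psi<\psi_1$ on $\partial b$. Replacing $\psi$ by $\min\{\psi,\psi_1\}$ in $b$ therefore gives an obstacle of cost at most $m$, which is at most $-T$ on $Z$. Its support lies in $Z_1'\cup(\{\vartheta\le-\alpha\}\cap b)$. This is a compact subset of $U^\vartheta$ independent of $T$.

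For the second claim, center $B$ at the origin and suppose that $U^\vartheta\not\subset B$. By condition 2, the maximum of $|x|$ on $\{\vartheta\le0\}\cap b$ is attained in $\operatorname{int}b$. At that point $\{\vartheta\le0\}$ touches a sphere from inside, so $D^2\vartheta|_{\nabla\vartheta^\perp}>0$. This contradicts condition 1. ∎

Let $\mathcal U$ be the union of all sets obtained from $U_0$ by finitely many barrier extensions. Two sequences of extensions can be performed one after the other, since condition 2 persists when $U$ grows. Thus every compact subset of $\mathcal U$ lies in one of these sets. It follows that $\mathcal U$ is bounded and admissible, and that
$$\mathcal U^\vartheta=\mathcal U\qquad\text{for every barrier for }\mathcal U.\tag{3.2}$$

### 3.3. An exhaustion function

**Lemma 3.4.** *Let $v_0=-\log\operatorname{dist}(\cdot,\partial\mathcal U)$. Every mollification of $v_0$ has Hessian in $\mathcal C$ wherever it is defined.*

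*Proof.* We first show that a smooth function touching $v_0$ from above at $x\in\mathcal U$ has Hessian $A\in\mathcal C$ at $x$.

Write the test function as $-\log\rho$. Let $y\in\partial\mathcal U$ be a nearest point to $x$, and write $y=x+\ell e$ with $|e|=1$. Since $\rho\le|\cdot-y|$ with equality at $x$, we have $\nabla\rho(x)=-e$. Therefore
$$\ell A(w,w)=-D^2\rho(w,w)+\frac{(w\cdot e)^2}{\ell}.$$
Suppose that $A|_P\notin\Gamma$ for some hyperplane $P$. Subtracting a small multiple of $|\cdot-x|^2$ from $\rho$, we may assume that $\rho<\operatorname{dist}(\cdot,\partial\mathcal U)$ near $x$, except at $x$.

Let $\Pi$ be the projection onto $e^\perp$. Let $O:P\to e^\perp$ be the rotation about $P\cap e^\perp$ through an angle at most $\pi/2$. Since $1-\cos\alpha\le\sin\alpha$ on $[0,\pi/2]$, we have $|Ow-\Pi w|\le|w\cdot e|$. For small $(w,s)\in P\times\mathbb R$, define
$$\Theta(w,s)=x+w+\big(\rho(x+w)+s\big)\frac{e+Lw}{|e+Lw|},\qquad L=\frac{O-\Pi}{\ell}.$$
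Then $\Theta(0,0)=y$, and $D\Theta(0,0)(w,s)=Ow+se$ is an isometry. Moreover, $\Theta(w,s)\in\mathcal U$ when $s\le0$ and $(w,s)\ne(0,0)$.

Let $\vartheta=s\circ\Theta^{-1}$ near $y$. The second fundamental form of $\{\vartheta=0\}$ at $y$ satisfies
$$h(Ow,Ow)=-e\cdot D^2\Theta(w,w)=-D^2\rho(w,w)+\ell|Lw|^2\le\ell A(w,w).$$
Thus $h\notin\Gamma$, and condition 1 holds on a small ball $b$ centered at $y$. Also, $\{\vartheta\le0\}\cap\partial b\subset\mathcal U$. By compactness, $\vartheta-\alpha$ is a barrier for small $\alpha>0$. Now (3.2) gives $y\in\mathcal U$, a contradiction.

Finally, let $a$ belong to the dual cone of $\mathcal C$. Then $a\ge0$, and $a+\eta I$ belongs to the dual cone for every $\eta>0$. We have shown that $v_0$ is a viscosity subsolution of $\operatorname{tr}((a+\eta I)D^2v)=0$. After a linear change of variables it is therefore subharmonic, and so are its mollifications. Letting $\eta\to0$ and using the bipolar theorem proves the lemma. ∎

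### 3.4. Proof of Theorem 1.2

Choose $c_0>\max_{\overline\Omega}v_0+1$ and put $Z=\{v_0\le c_0+1\}$. This is a compact subset of $\mathcal U$. Let $Z'$ be given by admissibility, and choose $c_1>\max_{Z\cup Z'}v_0+1$.

Mollify $v_0$ and add a small positive multiple of $|x|^2$. This gives a smooth function $v$ with $|v-v_0|<1/4$ on $\{v_0\le c_1+1\}$. By Lemma 3.4, $D^2v\in\mathcal C+\eta I$ for some $\eta>0$.

Choose regular values $c'$ and $c$ of $v$ within $1/2$ of $c_0$ and $c_1$, respectively. Inside $\{v_0<c_1+1\}$, set $\Omega'=\{v<c'\}$ and $D=\{v<c\}$. These are strictly 2-convex smooth domains, and
$$\overline\Omega\subset\Omega'\subset Z,\qquad Z\cup Z'\subset D.$$

For $\Lambda>0$, let $f=\Lambda(v-c)$. By admissibility, there is an obstacle $\psi$ supported in $Z'$, of cost at most $m$, with $\psi<f$ on $Z$. Lemmas 2.1 and 3.1, together with $K[f]\ge0$, give
$$\int_{\partial\Omega'}\frac{\Lambda^2|\nabla v|^2}{1+\Lambda^2|\nabla v|^2}\,H=\int_{\Omega'}K[f]\le m.$$
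Let $\Lambda\to\infty$. ∎

## 4. The inequality for 2-convex domains

**Theorem 4.1.** *Let $\Omega$ be a 2-convex smooth domain with boundary $\Sigma$. Let $V$ be an $n$-varifold compactly supported in $\Omega$. Then*
$$\int_\Sigma H+\|\delta V\|\ge n|\mathbb S^n|^{\frac1n}\big(|\Sigma|+\mathbf M(V)\big)^{\frac{n-1}{n}}.$$

### 4.1. An integral inequality

For a function $u$ on $\Sigma$ with $|\nabla u|\le1$, put
$$\tau=\sqrt{1-|\nabla u|^2},\qquad e=\frac{\nabla u}{|\nabla u|}.$$
If $\nabla u=0$, let $e$ be any unit tangent vector. For a form $B$ on $T\Sigma$, write $B_{ee}=B(e,e)$, and let $B'$ be its restriction to $e^\perp\subset T\Sigma$. By (2.1),
$$\operatorname{tr}h'\ge0,\qquad H\ge|h_{ee}|.\tag{4.1}$$

**Proposition 4.2.** *Let $\varphi$ be convex and 1-Lipschitz on $\mathbb R^{n+1}$, and let $u=\varphi|_\Sigma$. Let $t$ be a measurable function such that, almost everywhere, $|t|\le\tau$ and $G=D^2u+th\ge0$. Then*
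$$\int_\Sigma H\ge\int_\Sigma(\operatorname{tr}G'+E),\qquad E=\begin{cases}G_{ee}/\tau&\text{if }\tau>0,\\ |h_{ee}|&\text{if }\tau=0.\end{cases}$$

*Proof. Step 1: a pointwise identity.* Suppose that $|\nabla u|=\sin\theta<1$, and put $\zeta=\theta/\sin\theta\ge1$. Define
$$\Phi[u]=H+\zeta\operatorname{tr}(D^2u)'+\frac{(D^2u)_{ee}}{\tau}.$$
This is a continuous function of $(\nabla u,D^2u)$. For smooth $u$, it equals $H+\operatorname{div}(\zeta\nabla u)$, so $\int_\Sigma\Phi[u]=\int_\Sigma H$.

Substituting $D^2u=G-th$ gives
$$\Phi[u]=\zeta\operatorname{tr}G'+\frac{G_{ee}}\tau+\mathcal R(t),\qquad\mathcal R(t)=(1-t\zeta)\operatorname{tr}h'+\Big(1-\frac t\tau\Big)h_{ee}.\tag{4.2}$$
Since $\tau\zeta=\theta\cot\theta\in[0,1]$, the inequalities (4.1) give
$$\mathcal R(\tau)\ge0,\qquad\mathcal R(-\tau)\ge H+h_{ee}\ge0,\qquad\mathcal R(0)=H\ge|h_{ee}|.$$
The function $\mathcal R$ is affine, so it is nonnegative on $[-\tau,\tau]$. In particular, $\Phi[u]\ge0$ at every point where $D^2u+th\ge0$ for some $|t|\le\tau$.

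*Step 2: approximation.* Fix $c<1$. Choose $\alpha>0$ so small that $\tilde\varphi=c\varphi+\alpha|x|^2/2$ has Lipschitz constant $c'<1$ near $\Sigma$. Let $\Pi_\Sigma$ be the nearest point projection, and let $u_r$ be the restriction to $\Sigma$ of the mollification of $\tilde\varphi\circ\Pi_\Sigma$ at scale $r$. We claim that $|\nabla u_r|<1$ and $\Phi[u_r]\ge0$ for small $r$.

Suppose first that $\varphi$ is smooth. Then $\tilde u=\tilde\varphi|_\Sigma$ and $\tilde t=\partial_\nu\tilde\varphi$ satisfy
$$D^2\tilde u+\tilde th\ge\alpha I,\qquad|\nabla\tilde u|^2+\tilde t^2\le c'^2.$$
The maps $F_z=\Pi_\Sigma(\cdot+z):\Sigma\to\Sigma$ are within $C|z|$ of the identity in $C^2$. Hence
$$D^2(\tilde u\circ F_z)+(\tilde t\circ F_z)h\ge(\alpha-C|z|)I,$$
$$|\nabla(\tilde u\circ F_z)|^2+(\tilde t\circ F_z)^2\le c'^2+C|z|,$$
with $C$ independent of $\varphi$. Both conditions are convex, and $u_r$ is an average of the functions $\tilde u\circ F_z$. The claim follows from Step 1. For general $\varphi$, approximate uniformly by smooth convex 1-Lipschitz functions, keeping $r$ fixed.

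Apply Fatou's lemma as $r\to0$ and then as $\alpha\to0$. We obtain $\int_\Sigma H\ge\int_\Sigma\Phi[cu]$. Now use (4.2) for $cu$, with $ct$ in place of $t$. On $\{\tau=0\}$ we have $t=0$, so $\mathcal R\ge|h_{ee}|$ there. Thus
$$\Phi[cu]\ge c\operatorname{tr}G'+\frac{c\,G_{ee}}{\sqrt{1-c^2|\nabla u|^2}}+\mathbf 1_{\{\tau=0\}}|h_{ee}|.$$
A last application of Fatou's lemma, as $c\to1$, concludes the proof. ∎

### 4.2. Transport rays

Averaging $V$ over small translations preserves its mass and does not increase $\|\delta V\|$. We may therefore assume that $\mu_V$ is absolutely continuous with respect to Lebesgue measure. After a dilation, we may also assume that
$$\mu=\mathcal H^n|_\Sigma+\mu_V$$
has total mass $|\mathbb S^n|$.

By Kantorovich duality [Vil09, Theorem 5.10], there are a coupling $\pi$ of $\mu$ and $\mathcal H^n|_{\mathbb S^n}$, and functions
$$\varphi(x)=\max_{\xi\in\mathbb S^n}\big(x\cdot\xi-\varphi^*(\xi)\big),\qquad\varphi^*(\xi)=\max_{x\in\operatorname{spt}\mu}\big(x\cdot\xi-\varphi(x)\big),$$
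such that $\pi$ is concentrated on the *contact pairs*. These are the pairs $(x,\xi)\in\mathbb R^{n+1}\times\mathbb S^n$ with $\varphi(x)+\varphi^*(\xi)=x\cdot\xi$.

The function $\varphi$ is convex and 1-Lipschitz. Consequently, if $(x,\xi)$ is a contact pair, so is $(x+s\xi,\xi)$ for every $s\ge0$. Any two contact pairs satisfy
$$(x-y)\cdot(\xi-\eta)\ge0.\tag{4.3}$$

Let $\mathcal G\subset\mathbb S^n$ be the full measure set where $\varphi^*$ is twice differentiable. If $\xi\in\mathcal G$ and $(x,\xi)$ is a contact pair, then, with derivatives taken on the sphere,
$$x-(x\cdot\xi)\xi=\nabla\varphi^*(\xi),\qquad R(x,\xi):=\nabla^2\varphi^*(\xi)+(x\cdot\xi)I\ge0\ \text{ on }\xi^\perp.\tag{4.4}$$
Thus the points in contact with $\xi$ lie on one line, and $R$ increases along this line in the direction $\xi$. Denote the eigenvalues of $R$ by $r_1\le\dots\le r_n$, and put
$$s(x,\xi)=\sum_{i=2}^n\frac1{r_i}.$$
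We write $\Pi$ for the projection onto $\xi^\perp$, and $u=\varphi|_\Sigma$.

**Lemma 4.3.** *Let $(x,\xi)$ be a contact pair with $\xi\in\mathcal G$.*

1. *If $\varphi$ is twice differentiable at $x$, then $\Delta\varphi-\lambda_{\max}(D^2\varphi)\ge s(x,\xi)$.*
2. *If $x\in\Sigma$ and $u$ is twice differentiable at $x$, then $\xi=\nabla u+t\nu$ with $t=\pm\tau$. The form $G_t=D^2u+th$ is nonnegative, and $\operatorname{tr}G_t'\ge s(x,\xi)$. If $R>0$, then $G_t(v,v)\ge R^{-1}(\Pi v,\Pi v)$ for all $v\in T_x\Sigma$.*

*Proof.* Expand $\varphi(y)+\varphi^*(\eta)\ge y\cdot\eta$ to second order at $(x,\xi)$, taking $y\in\Sigma$ in case 2. We obtain
$$B(v,v)+R(w,w)\ge2v\cdot w\qquad\text{for }w\in\xi^\perp,$$
where $B=D^2\varphi$ in case 1 and $B=G_t$ in case 2. The choice $w=(R+\alpha I)^{-1}\Pi v$, with $\alpha>0$, gives
$$B(v,v)\ge(R+\alpha I)^{-1}(\Pi v,\Pi v).$$
In case 2, the space $e^\perp\subset T_x\Sigma$ is a hyperplane of $\xi^\perp$. In both cases the claims follow from the min–max principle as $\alpha\to0$. ∎

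The assertions $\xi=\nabla u+t\nu$ and $G_t\ge0$ hold without assuming $\xi\in\mathcal G$, by varying only $y$. Put $\xi_+=\nabla u+\tau\nu$. We define $t(x)=\tau$ if $(x,\xi_+(x))$ is a contact pair, and $t(x)=-\tau$ otherwise. Every point is in contact with some direction, so $G=G_{t(x)}\ge0$ almost everywhere on $\Sigma$.

For $\xi\in\mathcal G$, let $x(\xi)$ be the last point of $\overline\Omega$ on the ray of points in contact with $\xi$. Then $x(\xi)\in\Sigma$ and $\xi\cdot\nu\ge0$ there. Hence $\xi=\xi_+(x(\xi))$ whenever $u$ is differentiable at $x(\xi)$.

We say that $\xi$ is of *type I* if $x(\xi)$ is the only point of $\overline\Omega$ in contact with $\xi$, and of *type II* otherwise.

**Lemma 4.4.** *If $N\subset\Sigma$ is $\mathcal H^n$-negligible, so is $\{\xi\in\mathcal G:x(\xi)\in N\}$. If $\xi$ is of type II, then $R(x(\xi),\xi)>0$, and $\xi$ is the only direction in contact with $x(\xi)$.*

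*Proof.* For directions of type I, the coupling $\pi$ pairs $\xi$ only with $x(\xi)$. Those with $x(\xi)\in N$ therefore have measure at most $\mu(N)=0$.

If $\xi$ is of type II and $x=x(\xi)$, then $(x-\xi/j,\xi)$ is a contact pair for some $j\in\mathbb N$. This gives $R(x,\xi)\ge I/j$. If $(x,\eta)$ is also a contact pair, (4.3) gives $\xi\cdot\eta\ge1$, so $\eta=\xi$.

For two directions $\xi,\eta$ of type II with the same $j$, inequality (4.3) gives $|\xi-\eta|\le j|x(\xi)-x(\eta)|$. Thus $\xi$ is a Lipschitz function of $x(\xi)$ on each of countably many sets, which proves the remaining claim. ∎

The map $\xi_+$ is approximately differentiable almost everywhere on $\Sigma$. This follows from the chain rule on $\{\tau>0\}$, and from $\xi_+=\nabla u$ on $\{\tau=0\}$. Up to a negligible set, $\Sigma$ is therefore a countable union of sets on which $\xi_+$ is Lipschitz, and the area formula applies [Fed69, 3.1.8 and 3.2.20]. Let $J$ be the approximate Jacobian of $\xi_+$.

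By Lemma 4.4 and the area formula, we can remove a negligible set from $\mathcal G$ so that the following holds. At every point of
$$S=\{x(\xi):\xi\in\mathcal G\},$$
the function $u$ is twice differentiable, $S$ has density one, $\xi_+$ is approximately differentiable, and $J>0$. The map $\xi_+:S\to\mathcal G$ is a bijection. We may also assume that the almost everywhere identities used below hold on all of $S$.

For $\xi\in\mathcal G$ and $x=x(\xi)$, define $\varrho(\xi)>0$ by
$$\varrho^{n-1}=\begin{cases}1/\det G'(x)&\text{for type I},\\ r_2\cdots r_n\ \text{ at }(x,\xi)&\text{for type II}.\end{cases}$$
Define a function $\omega$ almost everywhere on $\Sigma$ by
$$\omega(x)=\begin{cases}s(x,\xi)&\text{if }x=x(\xi)\text{ for some }\xi\text{ of type II},\\ \operatorname{tr}G'(x)&\text{otherwise}.\end{cases}$$

**Lemma 4.5.** *The function $\varrho$ is well defined, and*
$$\operatorname{tr}G'+E\ge\omega+\mathbf 1_S\,J\,\varrho(\xi_+)^{n-1}\qquad\text{almost everywhere on }\Sigma.$$

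*Proof.* Outside $S$ this follows from $E\ge0$. Let $x=x(\xi)\in S$. Then $t(x)=\tau$, and the map $\Pi:T_x\Sigma\to\xi^\perp$ has Jacobian $\tau$.

*Type I.* If $\tau>0$, then $d\xi_+(v)\cdot v'=G(v,v')$ for tangent vectors $v,v'$. Hence $\tau J=\det G\le G_{ee}\det G'$.

If $\tau=0$, differentiating $|\nabla u|=1$ on $\{\tau=0\}$ gives $Ge=0$. Moreover, $d\xi_+(v)=Gv-h(v,e)\nu$. Hence $J=|h_{ee}|\det G'$.

In both cases $\det G'>0$ and $E\ge J/\det G'$, as required.

*Type II.* Differentiating the first identity in (4.4) along $S$ gives $R\,d\xi_+=\Pi$. Thus $J=\tau/\det R$, and in particular $\tau>0$.

Write $\Pi e=\tau\hat e$. The unit vector $\hat e$ is orthogonal to $e^\perp\subset T_x\Sigma$. By Lemma 4.3,
$$\operatorname{tr}G'+\frac{G_{ee}}\tau\ge\operatorname{tr}R^{-1}-(1-\tau)R^{-1}(\hat e,\hat e)\ge s(x,\xi)+\frac\tau{r_1}.$$
Finally, $\tau/r_1=J\,r_2\cdots r_n=J\varrho^{n-1}$. ∎

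### 4.3. Proof of Theorem 4.1

Extend $\omega$ to $\Omega$ by setting $\omega=\Delta\varphi-\lambda_{\max}(D^2\varphi)$. It is defined $\mu_V$-almost everywhere, because $\mu_V$ is absolutely continuous. The gradients of the mollifications of $\varphi$ are bounded by one, and their Hessians are nonnegative. Testing the first variation with them and using Fatou's lemma gives
$$\|\delta V\|\ge\int\operatorname{tr}_PD^2\varphi\,dV\ge\int\omega\,d\mu_V.$$
Together with Proposition 4.2, Lemma 4.5 and the area formula, this yields
$$\int_\Sigma H+\|\delta V\|\ge\int\omega(x)\,d\pi(x,\xi)+\int_{\mathbb S^n}\varrho^{n-1}.\tag{4.5}$$

We claim that
$$\omega(x)\ge\frac{n-1}{\varrho(\xi)}\qquad\text{for }\pi\text{-almost every }(x,\xi).\tag{4.6}$$
If $\xi$ is of type I, then $x=x(\xi)$ and $\omega=\operatorname{tr}G'$. In this case (4.6) is the arithmetic–geometric mean inequality.

Let $\xi$ be of type II. We first check that $\omega(x)\ge s(x,\xi)$.

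- If $x\in\Omega$, this is Lemma 4.3(1).
- If $x=x(\eta)$ for some $\eta$ of type II, then $\eta=\xi$ by Lemma 4.4, and equality holds.
- At the other points of $\Sigma$, we have $t(x)\ge\xi\cdot\nu$. By (4.1) and Lemma 4.3(2), $\omega=\operatorname{tr}G'\ge\operatorname{tr}G'_{\xi\cdot\nu}\ge s(x,\xi)$.

Since $R(x,\xi)\le R(x(\xi),\xi)$, we conclude that
$$\omega(x)\ge s(x(\xi),\xi)\ge\frac{n-1}{\varrho(\xi)}.$$
This proves (4.6). Inserting it into (4.5), we obtain
$$\int_\Sigma H+\|\delta V\|\ge\int_{\mathbb S^n}\Big(\frac{n-1}{\varrho}+\varrho^{n-1}\Big)\ge n|\mathbb S^n|.$$
This is the assertion under our normalization. ∎

## 5. Geometric consequences

### 5.1. Enclosed varifolds and cavities

*Proof of Theorem 1.1.* Let $\Omega'$ be given by Theorem 1.2. Then $V$ is compactly supported in $\Omega'$, and $|\partial\Omega'|\ge|\partial\Omega^*|$. Theorem 4.1 gives
$$\int_{\partial\Omega}H^++\varepsilon+\|\delta V\|\ge n|\mathbb S^n|^{\frac1n}\big(|\partial\Omega^*|+\mathbf M(V)\big)^{\frac{n-1}{n}}.$$
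Let $\varepsilon\to0$. ∎

*Proof of Theorem 1.3.* The boundary of $\widehat\Omega$ is a union of components of $\partial\Omega$. The other components form a closed hypersurface contained in $\widehat\Omega$. Apply Theorem 1.1 to $\widehat\Omega$ and to the varifold of this hypersurface, and use $|\partial\widehat\Omega^*|=|\partial\widehat\Omega|$. ∎

### 5.2. A Bonnesen-type inequality

In [FM26], the circumradius of a domain in $\mathbb R^3$ serves to control hidden area by mean curvature. For $n\ge3$, the circumradius is not bounded in terms of total mean curvature. The ratio between mass and first variation of enclosed varifolds still is.

**Corollary 5.1.** *Let $V\ne0$ be an $n$-varifold supported in $\overline\Omega$, with $\|\delta V\|<\infty$. Put $R=(n-1)\mathbf M(V)/\|\delta V\|$. If $|\mathbb S^n|R^n\ge|\partial\Omega^*|$, then*
$$\int_{\partial\Omega}H^+\ge\frac{n-1}{R}|\partial\Omega^*|+|\mathbb S^n|R^{n-1}.\tag{5.1}$$
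*In all cases,*
$$\mathbf M(V)\le\frac1{n-1}\Big(\frac1{|\mathbb S^n|}\int_{\partial\Omega}H^+\Big)^{\frac1{n-1}}\|\delta V\|.\tag{5.2}$$

*Proof.* Testing the first variation with the position field shows that $\|\delta V\|>0$, so $R$ is finite. Under the assumption on $R$, choose $\lambda\ge0$ such that
$$|\partial\Omega^*|+\lambda\mathbf M(V)=|\mathbb S^n|R^n.$$
Theorem 1.1 applied to $\lambda V$ gives (5.1), and (5.2) follows. If instead $|\mathbb S^n|R^n<|\partial\Omega^*|$, then (5.2) follows from (1.2) for the zero varifold. ∎

**Remark 5.2.** For a general domain, the boundary of the hull has a minimal portion spanning the pockets of $\Omega$. The difference between $\partial\Omega$ and the boundary of the hull is then a *signed* varifold, and Theorem 1.1 does not apply to it. One can take a pocket itself as $V$, but its first variation then includes the measure of its rim. Removing this term would give (1.1) in general, and we are not able to do so.
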